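\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def \eps {\epsilon}
\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \rnm {\mathbb{R}^n_-}
\def \crit {2^{\star}}
\def \huno {H_{1,0}^2(\Omega)}
\def \hund {H_{1,0}^2(D)}
\def \hunrn {H_{1,0}^2(\rn)}
\def \hunrnm {H_{1,0}^2(\rnm)}
\def \ue {u_\eps}
\def \ve {v_\eps}
\def \dv {\operatorname{div}}

\begin{document}

\title[Mean curvature and the Hardy-Sobolev constant]{Mean curvature and the best Hardy-Sobolev constant: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a smooth bounded domain of $\rn$, $n\geq 3$, with $0\in\partial\Omega$, and let $0<s<2$. Ghoussoub and Robert proved that the best constant of the embedding of $\huno$ into $L^{2(n-s)/(n-2)}(\Omega,|x|^{-s}dx)$ is attained when the mean curvature of $\partial\Omega$ at $0$ is negative, and that the normalized minimizers then form a compact set. We give a short proof that uses no blow-up analysis, moving planes, regularity theory, maximum principle or Pohozaev identity. The boundary is straightened by a chart whose quadratic part, once averaged over the labellings of the principal directions, is a conformal vector field. All that is then needed about an extremal of the half-space comes from inserting two test functions in its weak equation.
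\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$, $s\in(0,2)$ and $\crit:=\frac{2(n-s)}{n-2}$, so that $2<\crit<\frac{2n}{n-2}$. We write
$$\Vert u\Vert^2:=\int_{\rn}|\nabla u|^2\,dx\quad\hbox{and}\quad N(u):=\int_{\rn}\frac{|u|^{\crit}}{|x|^s}\,dx.$$
For an open set $D\subset\rn$, the space $\hund$ is the completion of $C_c^\infty(D)$ for $\Vert\cdot\Vert$, and its elements are extended by zero outside $D$. The Hardy-Sobolev inequality \cite{ckn,gy} states that $N(u)^{2/\crit}\leq C\Vert u\Vert^2$ on $\hunrn$. Hence
\begin{equation}\label{def:mus}
\mu_s(D):=\inf\left\{\Vert u\Vert^2;\ u\in\hund,\ N(u)=1\right\}
\end{equation}
is positive. Minimizers and minimizing sequences are always normalized by $N=1$, as in \eqref{def:mus}.

When $0$ is an interior point of a bounded domain $\Omega$, the constant $\mu_s(\Omega)$ equals $\mu_s(\rn)$ and is not attained \cite{gy}. When $0$ is a smooth boundary point, the model is instead the half-space $\rnm=\{x_1<0\}$, where extremals exist by a theorem of Egnell \cite{eg}. Ghoussoub and Kang \cite{gk} showed that $\mu_s(\Omega)$ is attained if $n\geq4$ and all the principal curvatures at $0$ are negative. Ghoussoub and Robert then found that the sign of their sum suffices, first for $n\geq 4$ \cite{gr1} and later for $n=3$ \cite{gr2}.

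To fix the signs, choose orthonormal coordinates $x=(x_1,x')$ in which $\Omega$ coincides near $0$ with $\{x_1<\varphi_0(x')\}$, where $\varphi_0$ is smooth and
\begin{equation}\label{def:phi0}
\varphi_0(x')=-\frac12\sum_{i=2}^n\alpha_{i-1}x_i^2+O(|x'|^3).
\end{equation}
The $\alpha_i$ are the principal curvatures at $0$, and the mean curvature is $H(0):=\alpha_1+\dots+\alpha_{n-1}$. It is positive for a ball. Our purpose is to give a simple proof of the following result, which contains Theorem 1.1 of \cite{gr1}.

\begin{thm}\label{th:main}
Let $\Omega$ be a smooth bounded domain of $\rn$, $n\geq3$, with $0\in\partial\Omega$, and let $s\in(0,2)$. If $H(0)<0$, then every minimizing sequence for $\mu_s(\Omega)$ has a subsequence that converges strongly in $\huno$. In particular $\mu_s(\Omega)$ is attained, and the set of its minimizers is compact in $\huno$.
\end{thm}

The proof in \cite{gr1} goes through a blow-up analysis of subcritical solutions. The shortest proofs that we know follow instead the scheme of Aubin \cite{au} and Brezis-Nirenberg \cite{bn}: one transplants an extremal $U$ of the half-space to $\Omega$ in order to show that $\mu_s(\Omega)<\mu_s(\rnm)$. This was done by Chern and Lin \cite{cl}, whose argument is the closest to ours, and in more general settings in \cite{hlw,ll,gr3}. See also \cite{dn} for boundaries that are concave on average, and the survey \cite{gr4}. Since $U$ is not explicit, this route has required a good deal of information on it. In \cite[Section 9]{gr3}, for instance, one uses its regularity up to the boundary, pointwise bounds on $U$ and $\nabla U$, and its cylindrical symmetry, which comes from the moving plane method. The first order term of the energy is then reduced to a multiple of $H(0)\int_{\partial\rnm}|x|^2|\nabla U|^2\,d\sigma$, and this integral is positive by Hopf's lemma.

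We keep the scheme and dispense with all of this information. The following statement, proved in Section \ref{sec:limit}, is all that we use about the half-space.

\begin{thm}\label{th:limit}
Let $n\geq3$ and $s\in(0,2)$. Then $\mu_s(\rnm)$ has a minimizer $U\geq0$. Moreover,
\begin{equation}\label{eq:moments}
\int_{\rnm}\left(U^2+|x|^2|\nabla U|^2+|x|^2\frac{U^{\crit}}{|x|^s}\right)dx<\infty
\end{equation}
and
\begin{equation}\label{eq:identity}
\int_{\rnm}|x_1|\,|\nabla U|^2\,dx=\mu_s(\rnm)\,M,\quad\hbox{where }M:=\int_{\rnm}|x_1|\frac{U^{\crit}}{|x|^s}\,dx\in(0,\infty).
\end{equation}
\end{thm}

The curvature enters through the next estimate, proved in Section \ref{sec:test}.

\begin{thm}\label{th:test}
Let $\Omega$ be a smooth bounded domain of $\rn$, $n\geq3$, with $0\in\partial\Omega$, let $s\in(0,2)$, and let $M$ be as in \eqref{eq:identity}. There are functions $\ue\in\huno$ such that, as $\eps\to0^+$, we have $N(\ue)\to1$, $\int_\Omega\ue^2\,dx=O(\eps^2)$ and
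$$\frac{\Vert\ue\Vert^2}{N(\ue)^{2/\crit}}\leq\mu_s(\rnm)\left(1+\frac{s(n-2)M}{2(n-1)(n-s)}\,H(0)\,\eps\right)+O(\eps^2).$$
\end{thm}

Two observations lie behind it. First, the term of order $\eps$ is linear in the quadratic part of the chart that straightens $\partial\Omega$. We may therefore average it over the cyclic permutations of the principal curvatures, and this replaces the symmetry of $U$. Second, the chart can be chosen so that the averaged quadratic part is a multiple of the conformal vector field $|x|^2\vec e_1-2x_1x$. The term of order $\eps$ then involves only the two integrals in \eqref{eq:identity}, so its sign is visible and no boundary integral appears.

A linear perturbation costs nothing more.

\begin{thm}\label{th:pot}
Under the hypotheses of Theorem \ref{th:main}, let $a\in L^\infty(\Omega)$ be such that $-\Delta+a$ is coercive on $\huno$. Then
$$\mu_{s,a}(\Omega):=\inf\left\{\int_\Omega(|\nabla u|^2+au^2)\,dx;\ u\in\huno,\ N(u)=1\right\}$$
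is attained, and $-\Delta u+au=|x|^{-s}u^{\crit-1}$ has a nonzero weak solution $u\geq0$ in $\huno$.
\end{thm}

This gives the existence part of \cite[Theorem 1.4]{gr1}. We do not revisit the regularity of the solution, nor the symmetry theorem and the blow-up rate of \cite{gr1}, none of which is needed for Theorem \ref{th:main}.

Besides the Sobolev and Hardy-Sobolev inequalities, we quote only two facts. Suppose that $u_k\rightharpoonup u$ weakly in $\hunrn$. By Rellich's theorem, $u_k\to u$ in $L^q_{loc}(\rn)$ for $1\leq q<\frac{2n}{n-2}$. By the Brezis-Lieb lemma \cite{bl}, if also $u_k\to u$ a.e., then $N(u_k)=N(u)+N(u_k-u)+o(1)$. The compactness arguments below are standard ones, due in substance to Brezis-Lieb \cite{bl} and Lions \cite{li}, and the proof of \eqref{eq:moments} is a weighted energy estimate in the manner of Agmon \cite{ag}. They are written out in full, as is the known Hardy inequality for the half-space in the Appendix.

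Throughout, $\mu:=\mu_s(\rnm)$, and $B_r$ is the ball of radius $r$ centered at $0$. We use freely that multiplication by a Lipschitz function that is constant outside a ball maps $\hund$ into itself.

\section{Extremals for the limit problem}\label{sec:limit}

In this section we prove Theorem \ref{th:limit}. We begin with two lemmas that will also serve on $\Omega$.

\begin{lem}\label{lem:nonzero}
Let $D\subset\rn$ be open. If a minimizing sequence $(u_k)$ for $\mu_s(D)$ converges weakly to $u\not\equiv0$, then it converges strongly, and $u$ is a minimizer.
\end{lem}

\begin{proof}
Weak convergence gives $\mu_s(D)=\Vert u\Vert^2+\lim\Vert u_k-u\Vert^2$. Let $t:=N(u)>0$. Along a subsequence that converges a.e., the Brezis-Lieb lemma gives $N(u_k-u)\to1-t$. Hence $t\leq 1$ and
$$\mu_s(D)\geq\mu_s(D)\left(t^{2/\crit}+(1-t)^{2/\crit}\right).$$
Since $2/\crit<1$, this forces $t=1$. Then $\Vert u\Vert^2\geq\mu_s(D)$, and so $\Vert u_k-u\Vert\to0$.
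\end{proof}

\begin{lem}\label{lem:zero}
Let $u_k\rightharpoonup0$ weakly in $\hunrn$. Then $\int_K|x|^{-s}|u_k|^{\crit}dx\to0$ for every compact set $K\subset\rn\setminus\{0\}$. Moreover, for every $\chi\in C_c^\infty(\rn)$ with $0\leq\chi\leq1$,
$$\Vert\chi u_k\Vert^2+\Vert(1-\chi)u_k\Vert^2\leq\Vert u_k\Vert^2+o(1).$$
\end{lem}

\begin{proof}
The first assertion is Rellich's theorem, since $\crit<\frac{2n}{n-2}$. The same theorem gives $u_k\nabla\chi\to0$ in $L^2$. The left-hand side of the inequality is therefore $\int(\chi^2+(1-\chi)^2)|\nabla u_k|^2dx+o(1)$, and $\chi^2+(1-\chi)^2\leq1$.
\end{proof}

\medskip\noindent{\bf Step 2.1: Existence.} Let $(u_k)$ be a minimizing sequence for $\mu$. The dilations $u\mapsto r^{\frac{n-2}{2}}u(r\,\cdot)$ preserve $\rnm$, $\Vert\cdot\Vert$ and $N$, so we may assume that
$$\int_{B_1}\frac{|u_k|^{\crit}}{|x|^s}\,dx=\frac12\quad\hbox{for all }k,$$
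and that $u_k\rightharpoonup u$ weakly. Suppose that $u\equiv0$. Take $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. By Lemma \ref{lem:zero}, both $N(\chi u_k)$ and $N((1-\chi)u_k)$ tend to $\frac12$, and $\mu\geq2\cdot2^{-2/\crit}\mu$. This is absurd since $\crit>2$. By Lemma \ref{lem:nonzero}, $u$ is a minimizer, and so is $U:=|u|$. Its Euler-Lagrange equation is
\begin{equation}\label{eq:EL}
\int_{\rnm}(\nabla U,\nabla\psi)\,dx=\mu\int_{\rnm}\frac{U^{\crit-1}\psi}{|x|^s}\,dx\quad\hbox{for all }\psi\in\hunrnm.
\end{equation}

\medskip\noindent{\bf Step 2.2: Proof of \eqref{eq:moments}.} For $L>0$, let $\rho:=\min\{|x|,L\}$ and $w:=\rho U$. Since $|\nabla w|^2=(\nabla U,\nabla(\rho^2U))+U^2|\nabla\rho|^2$, the choice $\psi=\rho^2U$ in \eqref{eq:EL} gives
\begin{equation}\label{eq:agmon}
\Vert w\Vert^2=\mu\int_{\rnm}\frac{U^{\crit-2}w^2}{|x|^s}\,dx+\int_{B_L}U^2\,dx.
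\end{equation}
On $B_L$ we have $U=w/|x|$. By Proposition \ref{prop:hardy}, the last term of \eqref{eq:agmon} is thus at most $\frac4{n^2}\Vert w\Vert^2\leq\frac12\Vert w\Vert^2$. Next, fix $R>0$, independent of $L$, such that
$$\left(\int_{|x|>R}\frac{U^{\crit}}{|x|^s}\,dx\right)^{1-2/\crit}\leq\frac14.$$
Using $w\leq RU$ on $B_R$, and H\"older's inequality outside $B_R$, we get
$$\mu\int_{\rnm}\frac{U^{\crit-2}w^2}{|x|^s}\,dx\leq\mu R^2+\frac\mu4N(w)^{2/\crit}\leq\mu R^2+\frac14\Vert w\Vert^2.$$
Hence $\Vert w\Vert^2\leq4\mu R^2$. The two terms on the right of \eqref{eq:agmon} are then bounded independently of $L$, and so is the $L^2$-norm of $\rho\nabla U=\nabla w-U\nabla\rho$. Monotone convergence as $L\to\infty$ yields \eqref{eq:moments}.

\medskip\noindent{\bf Step 2.3: Proof of \eqref{eq:identity}.} Let $\chi$ be as in Step 2.1. By \eqref{eq:moments} and dominated convergence, $\chi(x/L)x_1U\to x_1U$ in $\hunrnm$ as $L\to\infty$. We may therefore take $\psi=x_1U$ in \eqref{eq:EL}:
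$$\int_{\rnm}x_1|\nabla U|^2\,dx+\int_{\rnm}U\partial_1U\,dx=\mu\int_{\rnm}x_1\frac{U^{\crit}}{|x|^s}\,dx.$$
The second integral vanishes because $U$, extended by zero, lies in $H^1(\rn)$. Finally $M$ is finite by \eqref{eq:moments}, and positive since $U\not\equiv0$. Theorem \ref{th:limit} is proved.\hfill$\Box$

\section{Test-function estimates in an adapted chart}\label{sec:test}

In this section we prove Theorem \ref{th:test}. The function $U$ of Theorem \ref{th:limit} is fixed once and for all.

\medskip\noindent{\bf Step 3.1: The chart.} With $\varphi_0$ as in \eqref{def:phi0}, we set
\begin{equation}\label{def:chart}
\kappa:=-\frac{H(0)}{2(n-1)}\quad\hbox{and}\quad\Phi(x):=\left(x_1+\varphi_0(x')-\kappa x_1^2,\ (1-2\kappa x_1)x'\right).
\end{equation}
Then $\Phi(x)=x+X_\alpha(x)+O(|x|^3)$ and $D\Phi(x)=\mathrm{Id}+DX_\alpha(x)+O(|x|^2)$, where
$$X_\alpha(x):=\left(-\frac12\sum_{i=2}^n\alpha_{i-1}x_i^2-\kappa x_1^2,\ -2\kappa x_1x'\right).$$
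If $y=\Phi(x)$, then
$$y_1-\varphi_0(y')=x_1-\kappa x_1^2+\varphi_0(x')-\varphi_0(x'-2\kappa x_1x')=x_1\,(1+O(|x|)).$$
So there is $\delta>0$ such that $\Phi$ is a diffeomorphism from $B_{2\delta}$ onto a neighborhood of $0$, and $\Phi(B_{2\delta}\cap\rnm)=\Phi(B_{2\delta})\cap\Omega$. Writing $X=X_\alpha$, and $A^{-T}$ for the inverse transpose of a matrix $A$, we have for $0<|z|\leq\delta$ and $\xi\in\rn$ that
\begin{equation}\label{eq:taylor}
\begin{aligned}
\det D\Phi(z)&=1+\dv X(z)+O(|z|^2),\\
|D\Phi(z)^{-T}\xi|^2&=|\xi|^2-2(DX(z)\xi,\xi)+O(|z|^2|\xi|^2),\\
\frac{|z|^s}{|\Phi(z)|^s}&=1-s\frac{(z,X(z))}{|z|^2}+O(|z|^2).
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 3.2: Expansion of the quotient.} Take $\eta\in C_c^\infty(B_\delta)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{\delta/2}$. Let $\ve(x):=\eta(\eps x)U(x)$, and define $\ue\in\huno$ by
$$\ue(\Phi(\eps x))=\eps^{-\frac{n-2}2}\ve(x)\quad\hbox{for }|x|<\delta/\eps,$$
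and $\ue=0$ outside $\Phi(B_\delta)$. A change of variables gives $\int_\Omega\ue^2\,dx\leq C\eps^2\int_{\rnm} U^2\,dx=O(\eps^2)$. It also gives $\Vert\ue\Vert^2=\int_{\rnm}e_\eps\,dx$ and $N(\ue)=\int_{\rnm}m_\eps\,dx$, where
$$e_\eps:=|D\Phi(\eps x)^{-T}\nabla\ve|^2\det D\Phi(\eps x),\qquad m_\eps:=\frac{\ve^{\crit}}{|x|^s}\cdot\frac{|\eps x|^s}{|\Phi(\eps x)|^s}\det D\Phi(\eps x)$$
for $|x|<\delta/\eps$, and $e_\eps=m_\eps=0$ elsewhere. For any vector field $X$ whose components are quadratic forms, we let
$$e_X:=|\nabla U|^2\dv X-2(DX\,\nabla U,\nabla U),\qquad m_X:=\left(\dv X-s\frac{(x,X)}{|x|^2}\right)\frac{U^{\crit}}{|x|^s}.$$
Note that $|e_X|\leq C|x||\nabla U|^2$ and $|m_X|\leq C|x|^{1-s}U^{\crit}$, so both are integrable. We claim that, for $X=X_\alpha$ and a.e. in $\rnm$,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
\left|e_\eps-|\nabla U|^2-\eps\,e_X\right|&\leq C\eps^2\left(U^2+|x|^2|\nabla U|^2\right),\\
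\left|m_\eps-|x|^{-s}U^{\crit}-\eps\,m_X\right|&\leq C\eps^2|x|^{2-s}U^{\crit}.
\end{aligned}
\end{equation}
Where $\eps|x|<\delta/2$, we have $\ve=U$, and \eqref{eq:pointwise} is \eqref{eq:taylor} with $z=\eps x$. Where $\eps|x|\geq\delta/2$, both $1$ and $\eps|x|$ are at most $C\eps^2|x|^2$, while $|\nabla\ve|\leq|\nabla U|+C\eps U$ and $0\leq\ve\leq U$. There, each term on the left of \eqref{eq:pointwise} is separately bounded by the right-hand side. This proves the claim.

By \eqref{eq:moments}, we can integrate \eqref{eq:pointwise}. Since $\Vert U\Vert^2=\mu$ and $N(U)=1$, we find that $N(\ue)\to1$ and
\begin{equation}\label{eq:quotient}
\frac{\Vert\ue\Vert^2}{N(\ue)^{2/\crit}}=\mu+\eps\Lambda(X_\alpha)+O(\eps^2),\quad\hbox{where }\Lambda(X):=\int_{\rnm}\left(e_X-\frac{2\mu}{\crit}\,m_X\right)dx.
\end{equation}

\medskip\noindent{\bf Step 3.3: Averaging.} The functional $\Lambda$ is linear, and it depends on $U$ but not on $\Omega$. Relabelling cyclically the axes $x_2,\dots,x_n$ in which $\Omega$ is described permutes cyclically $\alpha_1,\dots,\alpha_{n-1}$ and leaves $\kappa$ unchanged. Steps 3.1 and 3.2 apply to each of these $n-1$ labellings, with the same function $U$. The mean of the $n-1$ corresponding fields $X_\alpha$ is
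$$Y(x):=\left(\kappa|x'|^2-\kappa x_1^2,\ -2\kappa x_1x'\right)=\kappa\left(|x|^2\vec e_1-2x_1x\right).$$
Thus at least one labelling satisfies
\begin{equation}\label{eq:average}
\Lambda(X_\alpha)\leq\Lambda(Y),
\end{equation}
and we define $\ue$ with that one.

\medskip\noindent{\bf Step 3.4: The value of $\Lambda(Y)$.} We have $DY(x)\xi=2\kappa\left((x,\xi)\vec e_1-\xi_1x-x_1\xi\right)$. Since $x_1=-|x_1|$ on $\rnm$, it follows that
$$(DY\xi,\xi)=2\kappa|x_1||\xi|^2,\qquad\dv Y=2n\kappa|x_1|,\qquad(x,Y)=\kappa|x_1||x|^2.$$
Therefore
$$e_Y=2(n-2)\kappa\,|x_1||\nabla U|^2\quad\hbox{and}\quad m_Y=(2n-s)\kappa\,|x_1|\frac{U^{\crit}}{|x|^s}.$$
With \eqref{eq:identity} and $\frac2{\crit}=\frac{n-2}{n-s}$, we obtain
$$\Lambda(Y)=(n-2)\left(2-\frac{2n-s}{n-s}\right)\kappa\mu M=-\frac{s(n-2)}{n-s}\,\kappa\mu M.$$
Together with \eqref{def:chart}, \eqref{eq:quotient} and \eqref{eq:average}, this proves Theorem \ref{th:test}.\hfill$\Box$

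\section{Compactness and proof of the main results}

\noindent{\bf Step 4.1:} We claim that if $u_k\rightharpoonup0$ weakly in $\huno$ and $N(u_k)=1$, then
\begin{equation}\label{eq:threshold}
\liminf_{k\to\infty}\Vert u_k\Vert^2\geq\mu.
\end{equation}
Let $\Phi$ and $\delta$ be as in Step 3.1, and let $r\in(0,\delta)$. Take $\chi\in C_c^\infty(\Phi(B_r))$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Since $\Omega$ is bounded, Lemma \ref{lem:zero} gives $N(\chi u_k)\to1$ and $\Vert\chi u_k\Vert^2\leq\Vert u_k\Vert^2+o(1)$. The function $w_k:=(\chi u_k)\circ\Phi$, extended by zero outside $B_r$, belongs to $\hunrnm$. By \eqref{eq:taylor}, there is $C$ independent of $r$ and $k$ such that $N(\chi u_k)\leq(1+Cr)N(w_k)$ and $\Vert w_k\Vert^2\leq(1+Cr)\Vert\chi u_k\Vert^2$. Since $\mu N(w_k)^{2/\crit}\leq\Vert w_k\Vert^2$, we get
$$\mu N(\chi u_k)^{2/\crit}\leq(1+Cr)^2\Vert\chi u_k\Vert^2.$$
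Letting $k\to\infty$ and then $r\to0$ proves \eqref{eq:threshold}.

\medskip\noindent{\bf Step 4.2: Proof of Theorem \ref{th:main}.} Since $H(0)<0$, Theorem \ref{th:test} with $\eps$ small gives $\mu_s(\Omega)<\mu$. A minimizing sequence is bounded, so it has a weakly convergent subsequence. The limit is nonzero by \eqref{eq:threshold}. By Lemma \ref{lem:nonzero}, the convergence is strong and the limit is a minimizer. Any sequence of minimizers is a minimizing sequence, so the set of minimizers is compact.\hfill$\Box$

\medskip\noindent{\bf Step 4.3: Proof of Theorem \ref{th:pot}.} As $\int_\Omega a\ue^2\,dx=O(\eps^2)$, Theorem \ref{th:test} gives $\mu_{s,a}(\Omega)<\mu$. By coercivity, $\int_\Omega(|\nabla u|^2+au^2)\,dx$ is the square of an equivalent Hilbert norm on $\huno$, and the proof of Lemma \ref{lem:nonzero} applies unchanged to this norm. Let $(u_k)$ be a weakly convergent minimizing sequence. If its limit were zero, then $\int_\Omega au_k^2\,dx\to0$ by Rellich's theorem, and \eqref{eq:threshold} would give $\mu_{s,a}(\Omega)\geq\mu$. So the limit $u$ is nonzero, and it is a minimizer. Then $\mu_{s,a}(\Omega)^{1/(\crit-2)}|u|$ is the required solution.\hfill$\Box$

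\section{Appendix: Hardy's inequality on the half-space}

The following inequality is well known; see \cite[Section 2]{gr3} and the references there.

\begin{prop}\label{prop:hardy}
For all $u\in\hunrnm$, we have $\displaystyle\frac{n^2}4\int_{\rnm}\frac{u^2}{|x|^2}\,dx\leq\Vert u\Vert^2$.
\end{prop}

\begin{proof}
By density and Fatou's lemma, we may take $u\in C_c^\infty(\rnm)$. The vector field $F:=\frac{\vec e_1}{x_1}-\frac n2\frac{x}{|x|^2}$ satisfies
$$\dv F=-\frac1{x_1^2}-\frac{n(n-2)}{2|x|^2}\quad\hbox{and}\quad|F|^2=\frac1{x_1^2}-\frac n{|x|^2}+\frac{n^2}{4|x|^2}.$$
An integration by parts then gives
\[0\leq\int_{\rnm}|\nabla u-uF|^2\,dx=\Vert u\Vert^2+\int_{\rnm}\left(\dv F+|F|^2\right)u^2\,dx=\Vert u\Vert^2-\frac{n^2}4\int_{\rnm}\frac{u^2}{|x|^2}\,dx.\qedhere\]
\end{proof}

\end{document}
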